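# Fluctuations of Extended-Source Internal DLA: Singular Flows and the Critical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darrow showed that planar extended-source internal DLA (IDLA) fluctuates around the divisible sandpile like a centered Gaussian field, provided that the limiting flow is smooth. We remove the smoothness hypothesis and find the dimensions in which the result is true. In the plane, his fixed-time theorem holds at every time, singular or not. In dimension three it holds outside a countable set of times. His theorem on the lateness function holds in both dimensions with no exceptions. In dimension four both limits acquire an explicit mean, and in higher dimensions this mean diverges. The cause is that, for $d\ge4$, the expected odometer of IDLA exceeds the sandpile odometer by asymptotically $G(0)/2$, where $G$ is the lattice Green's function.

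## 1 Introduction

Internal diffusion-limited aggregation (IDLA) builds a random subset of $\mathbb Z^d$ one site at a time. Each new particle performs a simple random walk and settles at the first vacant site it meets. In the extended-source model of Levine and Peres [LP10], about $m^d$ particles start from a discretized mass distribution. The cluster, rescaled by $1/m$, converges to a domain determined by an obstacle problem. As mass is added, this domain follows a Hele-Shaw flow. The flow need not be smooth, since fronts can touch and holes can close.

For a point source the limit is a ball [LBG92], and the largest deviations from it are at most logarithmic [AG13, JLS12, JLS13]. For smooth planar flows, Darrow [Dar24] bounded the rescaled deviations by $Cm^{-3/5}$.

One can also average the deviations against a test function. Jerison, Levine and Sheffield [JLS14] found Gaussian limits for a point source. In general dimension they used discrete harmonic polynomials. They expected their theorem to fail for general smooth test functions when $d>3$, and they left open the case of ordinary harmonic polynomials when $d>5$ [JLS14, §1.4]. After work of Sadovnik [Sad16], Darrow [Dar23] obtained Gaussian limits for extended sources, assuming $d=2$, a smooth flow and $C^4$ test functions. He asked about higher dimensions and about sources on submanifolds. Recently, Bou-Rabee, Silvestri and Yadin [BSY26] treated cylinders over vertex-transitive graphs, where the mean of the statistic vanishes by symmetry.

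This paper treats arbitrary injected measures in every dimension. The Gaussian limit around the exact mean is the softer part. The main work is to compare that mean with the divisible sandpile. For $d\le3$ we show that the difference is negligible, even at singular times. For $d\ge4$ we compute its leading term. Thus the critical dimension is four for smooth test functions and eight for harmonic ones.

Several ingredients are borrowed. Harmonic martingales come from [JLS14, Sad16, Dar23], comparison of odometers from [LP10], and trapping by vacant sites from [AG13]. Writing martingale increments as the effect of one added particle is familiar from stochastic geometry [PY01], and [BSY26] uses the abelian property in a related variance bound. The energy in Section 6 and its expansion are those of a Coulomb gas [Ser15]. Separating rational from irrational normals is standard in boundary homogenization [GM12].

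Section 2 fixes the setting and Section 3 states the results. Section 4 gives estimates valid for every source, and Sections 5–7 prove the three theorems. The deterministic estimates are proved in the Appendix.

## 2 Review of lattice growth processes

We work on $\mathbb Z^d$, $d\ge2$, and dilate continuum objects by $m$. We write $f_m(x)=f(x/m)$, and $mK$ also denotes the lattice points of the dilated set. Let $X$ be simple random walk with transition operator $P$, and let $\Delta=P-I$, so that $\Delta|x|^2=1$. The Euclidean Laplacian is $\nabla^2$, the Newton kernel is $\mathcal N$, and $\langle f,g\rangle=\sum_x f(x)g(x)$. For a finite set $B$, let $\tau_B$ be the exit time, $G_B$ the killed Green's function, and $H_Bf(x)=\mathbb E_xf(X_{\tau_B})$.

For $d\ge3$, let $G$ be the Green's function of $X$. Then
$$g_d:=G(0)$$
is the expected number of visits to the starting point. For $d=2$, let $G$ be a suitable constant, depending on $m$, minus the potential kernel. In both cases $\Delta G=-\delta_0$, and [LL10, Ch. 4]
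$$G(x)=2d\,m^{2-d}\mathcal N(x/m)+O(|x|^{-d}).\tag{2.1}$$
So the first and second differences of $G$ are $O((1+|x|)^{1-d})$ and $O((1+|x|)^{-d})$. We write $Gf$ for convolution with $G$.

**Definition 2.1 (Internal DLA).** Given a finite particle configuration $\eta$, release the particles one at a time, each walking until it is at a site where no earlier particle has settled. Let $A$ be the final occupied set. The *odometer* $U(x)$ is the total number of steps taken from $x$.

The law of $A$ does not depend on the order of the particles [DF91]. This is the *abelian property*.

**Definition 2.2 (Divisible sandpile).** For finitely supported $\lambda\ge0$, the odometer $w_\lambda$ is the least $w\ge0$ with $\lambda+\Delta w\le1$. The final mass $\nu_\lambda=\lambda+\Delta w_\lambda$ lies in $[0,1]$ and equals $1$ on the finite set $S_\lambda=\{w_\lambda>0\}$ [LP09, LP10].

By the maximum principle, $w_\lambda=\max_BG_B(\lambda-1)$, with the maximum attained at $B=S_\lambda$. Hence $w_\lambda$ is convex in $\lambda$. Along a line segment $\lambda_t$ it is piecewise linear, with
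$$\dot w=G_{S_{\lambda_t}}\dot\lambda.\tag{2.2}$$
In particular, $w_\lambda$ and $\nu_\lambda$ increase with $\lambda$.

Call $\lambda$ *admissible* if it has mass at most $C_0m^d$ and support in $B(0,C_0m)$, for a fixed $C_0$. Then $S_\lambda\subset B(0,Cm)$, by convexity and the point-source theorem of [LP09].

Since $\Delta\mathbb EU=\mathbb E1_A-\eta$, the *odometer gap* $v=\mathbb EU-w_\eta$ satisfies
$$v\ge0,\qquad \Delta v=\mathbb E1_A-\nu_\eta,\qquad \langle v,\nu_\eta\rangle\le\langle v,\eta\rangle.\tag{2.3}$$
The last inequality holds because $\langle v,\Delta w_\eta\rangle=\langle\mathbb E1_A-1,w_\eta\rangle\le0$.

**Definition 2.3 (Sources).** A *source* is a nonzero finite measure $\sigma$ on $\mathbb R^d$ for which there is a bounded open set $D\supset\operatorname{supp}\sigma$ such that $\omega=\mathcal N*(\sigma-1_D)$ is positive on $D$ and zero elsewhere. The source is:

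- *stable* if Brownian motion started in $D$ almost surely leaves $D$ and $\overline D$ at the same time;
- *regular* if $D$ is locally one side of a $C^1$ hypersurface.

Here $D$ is the Levine–Peres limit shape, and it need not be connected. Finite sums of point masses are sources. Off $\operatorname{supp}\sigma$, the function $\omega$ solves the obstacle problem $\nabla^2\omega=1_{\{\omega>0\}}$, so $|\partial D|=0$ [Caf98]. If $\sigma$ is regular, then $\partial D$ is real analytic and $\omega$ is smooth up to it [Caf98, KN77]. Regular sources are therefore stable.

For compact $K$ with $\operatorname{supp}\sigma\subset K\subset D$, let $\mathcal S_K(M)$ be the convex set of $\lambda\ge0$ supported in $mK$ such that
$$\Big|\langle\lambda,f_m\rangle-m^d\int f\,d\sigma\Big|\le Mm^{d-1}\quad\text{whenever } |f|\le1,\ \operatorname{Lip}f\le1.$$
A *discretization* of $\sigma$ is a sequence of particle configurations $\eta_m\in\mathcal S_K(M_m)$ with $M_m=o(m)$. This just means weak convergence with supports in $K$. The discretization is *first order* if $M_m=O(1)$.

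**Definition 2.4 (Flows).** Let $D_0$ be a bounded connected open set with $C^2$ boundary. Let $(\mu_s)_{0\le s\le T}$ be any increasing family of measures of mass $s$, supported in a compact set $K_0\subset D_0$. We call $\sigma_s=1_{D_0}+\mu_s$ a *flow*.

A discretization of the flow consists of $A(0)=m\overline{D_0}$ and points $z_1,z_2,\ldots\in mK_0$ such that $1_{A(0)}+\sum_{k\le m^ds}\delta_{z_k}$ discretizes $\sigma_s$ for each $s>0$. It is first order if each of these discretizations is.

The concentrated mass distributions of [Dar23] are flows in which $\mu_s$ is a sum of indicator functions. The next two results are proved in the Appendix.

**Proposition 2.5.** *In any flow, $\sigma_s$ is a source for each $s>0$, and its domain $D_s$ is connected. Moreover:*

1. *all but countably many times are stable;*
2. *if $d=2$, every time is stable;*
3. *if $d\le4$, almost every time is regular.*

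For a regular source, let $\rho$ be the signed distance to $m\,\partial D$, positive inside, and put $\Omega_t=\{x\in\mathbb Z^d:\rho(x)>t\}$. The exterior ball condition gives the usual gambler's ruin estimates. If $|t|\le cm$, $\tau=\tau_{\Omega_t}$ and $a=1+(\rho(x)-t)_+$, then
$$\mathbb P_x\Big(\max_{n\le\tau}|X_n-x|\ge R\Big)\le\frac{Ca}R,\qquad \mathbb E_x\tau\le Cam,\qquad G_{\Omega_t}(x,y)\le Cam^{1-d}.\tag{2.4}$$
The last bound is for $d\ge3$ and $|x-y|\ge cm$.

**Lemma 2.6.** *Let $K'\subset D$ be a compact neighborhood of $K$, and let $W=2d\,m^2\omega_m$. Suppose $\lambda\in\mathcal S_K(M)$ with $1\le M=o(m)$. For large $m$:*

*(a) $w_\lambda\ge cm^2$ on $mK'$, and $|w_\lambda-W|\le CMm$ off $mK'$. The set $S_\lambda$ lies within distance $C\sqrt{Mm}$ of $mD$.*

*(b) If $\sigma$ is regular, then $S_\lambda\subset\Omega_{-CM}$, and $|w_\lambda-W|\le CM(\rho_++M)$ off $mK'$.*

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(m^{-k})$ for every $k$. The random variables below have second moments polynomial in $m$. Exceptional events therefore change their expectations by $O(m^{-k})$, and we omit such *negligible* terms.

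## 3 Main results

For a discretized source and $u\in C_c^2(\mathbb R^d)$, define the error function by
$$(E_m,u)=m^{-d/2}\langle1_A-\nu_{\eta_m},u_m\rangle.$$
Let $\psi$ be the Perron solution of the Dirichlet problem in $D$ with boundary data $u$, and put
$$V(u)=\int_D\psi^2\,dx-\int\psi^2\,d\sigma,\qquad b(u)=\frac{g_d}{4d}\int_D\nabla^2u\,dx.$$
We write $\mathsf N(b,V)$ for the normal law with mean $b$ and variance $V$.

**Theorem 3.1.**

*(a) If $d\in\{2,3\}$ and $\sigma$ is stable, then $(E_m,u)\Rightarrow\mathsf N(0,V(u))$.*

*In (b) and (c), let $d\ge4$, let $\sigma$ be regular, and let the discretization be first order.*

*(b) We have $(E_m,u)-\mathbb E(E_m,u)\Rightarrow\mathsf N(0,V(u))$ and*
$$\mathbb E(E_m,u)=m^{d/2-2}\big(b(u)+o(1)\big).$$
*In particular, for $d=4$,*
$$(E_m,u)\Rightarrow\mathsf N\Big(\frac{g_4}{16}\int_D\nabla^2u,\ V(u)\Big).$$

*(c) If $u$ is harmonic near $\overline D$, then*
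$$\mathbb E(E_m,u)=m^{d/2-4}\Big(\frac{g_d}{48d}\int_D\sum_i\partial_i^4u+o(1)\Big).$$
*So $(E_m,u)\Rightarrow\mathsf N(0,V(u))$ for such $u$ when $d\le7$.*

By Proposition 2.5, part (a) gives the conclusion of [Dar23, Theorem 3.1] at every time of every planar flow. It also gives it at all but countably many times of every flow in $\mathbb R^3$. Part (b) applies at almost every time of every flow in $\mathbb R^4$.

Both thresholds are sharp for every regular source, including a point. To see this, take $u=|x|^2$ near $\overline D$ in (b), and $u=\operatorname{Re}(x_1+ix_2)^4$ in (c). For a deterministic number of particles, this answers the two questions from [JLS14] mentioned above.

Now consider a flow. Write $A(n)$ and $\nu_n$ for the cluster and sandpile after $z_1,\ldots,z_n$ have been added. The lateness function is defined by
$$(L_m^s,u)=m^{-3d/2}\sum_{n\le m^ds}n\,\big\langle(1_{A(n)}-1_{A(n-1)})-(\nu_n-\nu_{n-1}),\,u_m\big\rangle.$$
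With $\psi_t$ the Perron solution in $D_t$, put
$$V^s(u)=2\int_0^s\!dt'\int_0^{t'}\!dt\int_{D_t}\psi_t\psi_{t'}\,(dx-d\sigma_t),\qquad b^s(u)=-\frac{g_d}{4d}\int_0^s\!dt\int_{D_t}\nabla^2u.$$

**Theorem 3.2.** *Take any flow, any $s\in(0,T]$ and any $u\in C_c^2(D_s)$. If $d\ge4$, let the discretization be first order.*

*(a) If $d\in\{2,3\}$, then $(L_m^s,u)\Rightarrow\mathsf N(0,V^s(u))$.*

*(b) If $d=4$, then $(L_m^s,u)\Rightarrow\mathsf N(b^s(u),V^s(u))$.*

*(c) If $d\ge5$, then $(L_m^s,u)-\mathbb E(L_m^s,u)\Rightarrow\mathsf N(0,V^s(u))$. If almost every time is regular, then also $m^{2-d/2}\,\mathbb E(L_m^s,u)\to b^s(u)$.*

By linearity, both theorems give joint convergence for finitely many test functions. The means come from the following result.

**Theorem 3.3.** *Let $d\ge4$, and take a first-order discretization of a regular source. There is $\gamma>0$ such that, for every compact $K_1\subset D$,*
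$$\max_{x\in mK_1}\Big|\mathbb EU(x)-w_{\eta_m}(x)-\frac{g_d}2\Big|=O(m^{-\gamma}).$$
*Moreover, $\sum_x\big|v(x)-\frac{g_d}2 1_{mD}(x)\big|=o(m^d)$.*

Both odometers are at least of order $m^2$ on $mK_1$. Their difference has a limit that depends on neither the point nor the source.

## 4 Estimates for arbitrary sources

Fix an admissible particle configuration $\eta$, and drop it from the notation $w,\nu,S$. Define the *noise*
$$N(x)=\sum_{\text{steps }y\to y'}\big[G(y'-x)-PG(y-x)\big],$$
where the sum runs over all steps of all particles. For each $x$ this is the final value of a mean-zero martingale. Since $1_A-\eta=\sum(\delta_{y'}-\delta_y)=\Delta U-\Delta N$, the function $\Phi=U-w-N$ satisfies
$$\Delta\Phi=1_A-\nu.\tag{4.1}$$
Thus $\Phi$ is subharmonic on $A$ and superharmonic on $S$.

We use two elementary facts. First, $\Delta w\le1$ gives $P^tw(x)\le w(x)+t$. Since $P^t(x,y)+P^{t+1}(x,y)\ge ct^{-d/2}$ for $|x-y|^2\le t$, it follows that
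$$\sum_{B(x,R)}w\le CR^d\big(w(x)+R^2\big)\qquad(R\ge1).\tag{4.2}$$
Second, if a martingale $Y$ starts at $0$ and has increments bounded by predictable numbers $a_j$, then the Azuma–Hoeffding argument gives
$$\mathbb P\Big(|Y_\infty|\ge t,\ \sum a_j^2\le Q\Big)\le2\exp(-t^2/2Q).\tag{4.3}$$

Set
$$\kappa=m^{4-d}+\log^4m,\qquad\beta=\sqrt\kappa\,\log^2m,\qquad\mathcal B=B(0,m^{d+1}).$$
The cluster always lies well inside $\mathcal B$.

**Lemma 4.1.** *Uniformly over admissible $\eta$, the following hold w.o.p.:*

1. *$|\Phi|\le\beta$ on $\mathcal B$, and $U\le2w+\beta$;*
2. *$\{w>\beta\}\subset A$;*
3. *$A$ lies within distance $\sqrt\beta\log^3m$ of $\operatorname{supp}\nu$.*

*Proof.* Put $\Lambda=\max_{\mathcal B}|N|/\sqrt{w+\kappa}$ and $a=\Lambda^2+\Lambda\sqrt\kappa$. We first bound everything in terms of $a$, and then bound $\Lambda$.

Off $S$ we have $\Phi\ge-\Lambda\sqrt\kappa$. Off $A$ we have $U=0$, so $\Phi\le-w+\Lambda\sqrt w+\Lambda\sqrt\kappa\le a$. The maximum principle gives $-\Lambda\sqrt\kappa\le\Phi\le a$ on $\mathcal B$. Hence $U\le2w+2a$. Off $A$ we also get $w=-\Phi-N\le2\Lambda\sqrt\kappa+\Lambda\sqrt w$, so $w\le4a$ there.

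Let $Q(x)=\sum_yU(y)(1+|x-y|)^{2-2d}$. By Markov's inequality there are at most $\exp(\log^2m)$ steps w.o.p. Applying (4.3) at dyadic values of $Q$ then shows that w.o.p.
$$N(x)^2\le(1+Q(x))\log^2m\quad\text{for all }x\in\mathcal B.$$
To bound $Q(x)$, use $U\le2w+2a$ and sum over dyadic shells. For radii up to $m$, use (4.2). Beyond that, use $\sum w=\langle\nu-\eta,|x|^2\rangle\le Cm^{d+2}$. This gives $Q(x)\le C(w(x)+\kappa+a)\log m$. As $a\le2\Lambda^2+\kappa$ and $\kappa\ge\log^4m$,
$$\Lambda^2\le C(1+a/\kappa)\log^3m\le C\log^3m+C\Lambda^2/\log m.$$
So $\Lambda^2\le C\log^3m$ and $4a\le\beta$ for large $m$. This proves 1 and 2.

For 3, let $R=C_1\sqrt\beta$, and let $x$ be at distance more than $3R$ from $\operatorname{supp}\nu$. Testing (4.1) against a bump function at scale $R$ gives
$$|A\cap B(x,R)|\le C\beta R^{d-2}=CC_1^{-2}R^d.$$
The same bound holds for all earlier clusters, since they are subsets of $A$.

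A walk from $x$ stays in $B(x,R)$ for $\lfloor R^2/4\rfloor$ steps with probability at least $3/4$. If $C_1$ is large, its position at that time lies in a given set of the above size with probability at most $1/4$. So, while the current cluster obeys these density bounds, a particle at $x$ settles before leaving $B(x,R)$ with conditional probability at least $1/2$.

Each particle starts in $\operatorname{supp}\nu$. To violate 3 it must cross at least $\log^2m$ such balls. A union bound over the particles finishes the proof. ∎

Say that lattice sets $B_m$ *converge to $D$* if they lie within distance $o(m)$ of $mD$ and eventually contain $mK$ for each compact $K\subset D$. By Lemmas 2.6(a) and 4.1, this holds for $S$ along any discretization, and for $A$ on the event of Lemma 4.1.

**Lemma 4.2.** *Let $\sigma$ be stable, and let $B_m$ and $B_m'$ converge to $D$. Uniformly for $x/m$ in compact subsets of $D$, and for each $\varepsilon>0$,*
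$$H_{B_m}u_m(x)-\psi(x/m)\to0,\qquad\mathbb P_x\big(|X_{\tau_{B_m}}-X_{\tau_{B_m'}}|>\varepsilon m\big)\to0.$$

*Proof.* We may assume that $x/m$ converges in $D$. Couple the rescaled walks so that they converge locally uniformly to a Brownian motion. Up to any time before its exit from $D$, this motion stays in a compact subset of $D$. By stability, it is outside $\overline D$ at times arbitrarily soon after the exit. So both rescaled exit points converge almost surely to the Brownian exit point. ∎

## 5 Proof of Theorem 3.1

**Step 1: fluctuations around the mean.** We treat two times at once, for use in Section 7. List all particles as $z_1,z_2,\ldots$. Let $Y_k$ be the site where particle $k$ settles, let $A(k)=\{Y_1,\ldots,Y_k\}$, and let $(\mathcal F_k)$ be the filtration of the $Y_k$. Define
$$I_{k,n}=\mathbb E\big[\langle1_{A(n)},u_m\rangle\mid\mathcal F_k\big]-\mathbb E\big[\langle1_{A(n)},u_m\rangle\mid\mathcal F_{k-1}\big].$$
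This vanishes for $k>n$. Suppose that the first $n$ and the first $n'\ge n$ particles discretize stable sources $\sigma$ and $\sigma'$, with $D\subset D'$. We claim that
$$|I_{k,n}|\le2\|u\|_\infty,\qquad m^{-d}\sum_kI_{k,n}I_{k,n'}\to\int_D\psi\psi'\,(dx-d\sigma)\quad\text{in }L^1.\tag{5.1}$$

For $k\le n$, let $A^k(n)$ be grown from $A(k-1)$ by adding $z_{k+1},\ldots,z_n$. Put
$$\varphi_k(y)=\mathbb E\big[H_{A^k(n)}u_m(y)\mid\mathcal F_{k-1}\big].$$
By the abelian property, given $\mathcal F_k$, the set $A(n)$ has the law of $A^k(n)$ with one more particle released from $Y_k$. So $\mathbb E[\langle1_{A(n)},u_m\rangle\mid\mathcal F_k]$ equals $\varphi_k(Y_k)$ plus an $\mathcal F_{k-1}$-measurable term. Since $\varphi_k$ is harmonic on $A(k-1)$,
$$I_{k,n}=\varphi_k(Y_k)-\varphi_k(z_k).$$
This proves the bound in (5.1). Define $\varphi_k'$ in the same way from $n'$. Then
$$I_{k,n}I_{k,n'}=(\varphi_k\varphi_k')(Y_k)-(\varphi_k\varphi_k')(z_k)-\varphi_k(z_k)I_{k,n'}-\varphi_k'(z_k)I_{k,n}.$$
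The last two terms are bounded martingale differences, so their sum over $k\le n$ is $O(m^{d/2})$ in $L^2$.

Removing any one particle from a discretization leaves a discretization. Hence Lemma 4.2 gives, for every compact $K\subset D$,
$$\max_{k\le n}\mathbb E\max_{mK}|\varphi_k-\psi_m|\to0,$$
and likewise for $\varphi_k'$. Take $K$ large enough that all $z_k$ with $k\le n$ lie in $mK$. W.o.p. the points $Y_1,\ldots,Y_n$ fill $mK$. As $\sigma$ has mass $|D|$, only $(|D\setminus K|+o(1))m^d$ of them lie elsewhere. Letting $K$ increase to $D$ proves (5.1).

The martingale central limit theorem [McL74] says that a martingale difference array with uniformly vanishing increments, whose sum of squares tends in probability to a constant $V$, has sums converging to $\mathsf N(0,V)$. With $n=n'$ we obtain
$$(E_m,u)-\mathbb E(E_m,u)\Rightarrow\mathsf N(0,V(u))$$
for every stable source, in every dimension. By (2.3), it remains to study
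$$\mathbb E(E_m,u)=m^{-d/2}\langle v,\Delta u_m\rangle.\tag{5.2}$$

**Step 2: the mean for $d=2,3$.** Here $\sqrt\kappa\sim m^{2-d/2}$. We prove that
$$\sum_xv(x)\le Cm^{d/2+2}\quad\text{for every admissible }\eta,\tag{5.3}$$
and that the sum is $o(m^{d/2+2})$ along a discretization of a stable source. Since $|\Delta u_m|\le Cm^{-2}$, this gives (a).

The function $\Phi$ is subharmonic on $A$ and at most $-N$ off $A$. So $U-w\le N-H_AN$. The set $S$ is deterministic, so $\mathbb EN=\mathbb EH_SN=0$. Therefore
$$v(z)\le\mathbb E\big[H_SN(z)-H_AN(z)\big].\tag{5.4}$$
We bound this by showing that $N/\sqrt\kappa$ is equicontinuous on the set of possible exit points.

Let $\mathcal G$ be the event of Lemma 4.1. Choose $C_2$ so that on $\mathcal G$ the ball $B(0,C_2m)$ contains $A$, $S$ and their neighbors. The sum of $v$ outside this ball is negligible. Put
$$Z=\{x\in B(0,C_2m):w(x)\le\beta\}.$$
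On $\mathcal G$, a walk started in the ball exits both $A$ and $S$ at points of $Z$. Also, by (4.2), on $\mathcal G$ we have $\sum_{B(x,R)}U\le CR^d(R^2+\beta)$ for $x\in Z$.

Take $x,x'\in Z$ at distance $r\ge1$. A step from $y$ changes $N(x)-N(x')$ by at most $C(1+|y-x|)^{1-d}+C(1+|y-x'|)^{1-d}$. If $|y-x|\ge4r$, it changes it by at most $Cr|y-x|^{-d}$. On $\mathcal G$, the squares of these bounds sum over all steps to at most
$$C\sum_{R\le Cr}R^{2-d}(R^2+\beta)+C\sum_{r\le R\le Cm}r^2R^{-d}(R^2+\beta)\le C\Big(\frac{\kappa r}m+\beta\log m\Big),$$
where $R$ is dyadic. By (4.3), $1_{\mathcal G}(N(x)-N(x'))$ is sub-Gaussian with this variance parameter.

Let $O_\varepsilon$ be the maximum of $1_{\mathcal G}|N(x)-N(x')|$ over pairs in $Z$ at distance at most $\varepsilon m$, where $\varepsilon\le2C_2$. Chain along $r$-nets of $Z$ for dyadic $r$. There are at most $C(m/r)^d$ links at scale $r$, each of length at most $Cr$. Thus
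$$\|O_\varepsilon\|_{L^2}\le C\sum_{r\le C\varepsilon m}\sqrt{\Big(\frac{\kappa r}m+\beta\log m\Big)\log\frac{Cm}r}\le C\varepsilon^{1/3}\sqrt\kappa+C\sqrt\beta\log^2m.$$
The last term is $o(\sqrt\kappa)$. Taking $\varepsilon=2C_2$ in (5.4) gives $v\le C\sqrt\kappa$, and (5.3) follows.

Now let $\sigma$ be stable, and let $z/m$ range over a compact subset of $D$. By Lemma 4.2, uniformly on $\mathcal G$, the two exit points are within $\varepsilon m$ of each other with probability $1-o(1)$. So (5.4) gives $v(z)\le(C\varepsilon^{1/3}+o(1))\sqrt\kappa$ for each $\varepsilon>0$. Outside any neighborhood of $\overline D$, the sum of $v$ is negligible. Since $|\partial D|=0$ and $v\le C\sqrt\kappa$, we conclude that $\sum v=o(m^d\sqrt\kappa)$.

**Step 3: the mean for $d\ge4$.** Uniformly in $x$,
$$\Delta u_m=\frac1{2dm^2}\big((\nabla^2u)_m+o(1)\big).$$
Where $u$ is harmonic, Taylor expansion gives instead
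$$\Delta u_m=\frac1{48dm^4}\sum_i(\partial_i^4u)_m+O(m^{-6}).$$
Insert these in (5.2) and use the last assertion of Theorem 3.3, which is proved next. For (c), recall that $v$ is negligible outside any neighborhood of $\overline D$. This gives (b) and (c). ∎

## 6 Proof of Theorem 3.3

An exact identity will show that the gap equals $g_d/2$ on average over small changes of the source. Invariance under lattice translations will show that such changes hardly affect the gap.

Write $\eta=\eta_m$. Take $K=\{x:\operatorname{dist}(x,D^c)\ge c_1\}$. Choose $c_1$ so small that $K$ meets each component of $D$ in a connected set, and contains a fixed neighborhood of $K_1$ and of the rescaled supports of the $\eta_m$.

It is convenient to randomize the source. For real $\lambda\ge0$, run IDLA with independent $\operatorname{Poisson}(\lambda(x))$ numbers of particles, and put $\bar v_\lambda=\mathbb EU-w_\lambda$. As in (2.3), $\bar v_\lambda\ge0$ and $\Delta\bar v_\lambda=\mathbb E1_A-\nu_\lambda$.

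The derivative of a Poisson expectation in $\lambda(x)$ is the expected effect of adding a particle at $x$. We may release that particle last. With (2.2), this gives along any line segment
$$\frac d{dt}\bar v_{\lambda_t}=\mathbb E\,G_A\dot\lambda-G_{S_{\lambda_t}}\dot\lambda.\tag{6.1}$$

**Step 1: an energy identity.** Define
$$J(f)=\tfrac12\langle f,Gf\rangle+\langle f,|x|^2\rangle,\qquad\mathcal E(\lambda)=\mathbb EJ(1_A)-J(\nu_\lambda).$$
Expand $J$ around $\nu=\nu_\lambda$ and use $\Delta(G\nu+|x|^2)=1-\nu$. This gives
$$\mathcal E(\lambda)=\tfrac12\mathbb E\langle1_A-\nu,G(1_A-\nu)\rangle+\langle\bar v_\lambda,1-\nu\rangle.\tag{6.2}$$
Both terms are nonnegative.

If a particle added at $z$ settles at $Y$, then $J(1_A)$ increases by $G1_A(Y)+|Y|^2+g_d/2$. The function $G1_A+|x|^2$ is harmonic on $A$. So the expected increase is
$$G(\mathbb E1_A)(z)+|z|^2+g_d/2.\tag{6.3}$$
For the sandpile, $\dot w$ is supported where $\nu=1$, so
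$$\frac d{dt}J(\nu)=\langle\dot\lambda+\Delta\dot w,\,G\nu+|x|^2\rangle=\langle\dot\lambda,\,G\nu+|x|^2\rangle.\tag{6.4}$$
Since $G(\mathbb E1_A-\nu)=-\bar v_\lambda$, subtraction yields
$$\frac d{dt}\mathcal E(\lambda_t)=\Big\langle\dot\lambda,\ \frac{g_d}2-\bar v_{\lambda_t}\Big\rangle.\tag{6.5}$$

**Step 2: the boundary layer.** Call a set $B$ *$\ell$-close* if $\Omega_\ell\subset B\subset\Omega_{-\ell}$. Let $1\le M\le Cm^{1/8}$ and $\ell=M\log^6m$. Let $\zeta$ be a random configuration with mean $\lambda\in\mathcal S_K(M)$, whose particle counts are sums of independent Bernoulli and Poisson variables.

We first check that $\zeta\in\mathcal S_K(M+C\log^2m)$ w.o.p. Bernstein's inequality gives, w.o.p., $|\zeta(Q)-\lambda(Q)|\le(1+\sqrt{\lambda(Q)})\log^2m$ for all dyadic cubes $Q$ of side at most $m$. Telescope a bounded Lipschitz test function over these cubes and apply Cauchy–Schwarz at each side length $R$. This gives
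$$|\langle\zeta-\lambda,f_m\rangle|\le C\log^2m\sum_{R\le m}\frac Rm\,m^dR^{-d/2}\le Cm^{d-1}\log^2m.$$

Now apply Lemmas 2.6 and 4.1 conditionally on $\zeta$. Here $\beta\le2\log^4m$, and $W\asymp\rho_+^2$ off $mK'$. We find that $S_\lambda$ and $\operatorname{supp}\nu_\lambda$ are $\ell$-close, and that w.o.p.
$$A\text{ is }\ell\text{-close},\qquad w_\lambda,\ w_\zeta,\ U\le C\ell^2\ \text{ off }\Omega_\ell.\tag{6.6}$$
So $\mathbb EU-w_\lambda$ is harmonic on $\Omega_\ell$ up to a negligible error, and the maximum principle gives
$$0\le\mathbb EU-w_\lambda\le C\ell^2\quad\text{everywhere}.\tag{6.7}$$

By (2.4), the Green's functions of two $\ell$-close sets differ by at most $C\ell m^{1-d}$ when one argument is in $mK$. Thus (6.1) implies
$$\|\bar v_{\lambda'}-\bar v_\lambda\|_\infty\le C\ell m^{1-d}\|\lambda'-\lambda\|_1\qquad(\lambda,\lambda'\in\mathcal S_K(M)).\tag{6.8}$$

We also need to bound the energy. By (4.1), applied to the Poisson sample $\zeta$,
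$$G(1_A-\nu_\lambda)=-\Phi+G(\zeta-\lambda)+w_\lambda-w_\zeta.$$
W.o.p., $1_A-\nu_\lambda$ is supported on the $O(\ell m^{d-1})$ sites of $\Omega_{-\ell}\setminus\Omega_\ell$. There $G(\zeta-\lambda)$ has variance at most $Cm^{4-d}\le C$, and the other terms are $O(\ell^2)$. So both terms of (6.2) are $O(\ell^3m^{d-1})$. Taking $\lambda=\eta$ and $M=O(1)$,
$$\mathcal E(\eta)\le Cm^{d-1}\log^{18}m.\tag{6.9}$$

**Step 3: near the boundary, only the local displacement matters.** Let $\mathcal P(p,\cdot)$ be the Poisson kernel of $D$ at $p\in\partial D$. For $\xi$ supported in $mK$ and $y\in m\,\partial D$, define
$$h_\xi(y)=m^{1-d}\sum_x\xi(x)\,\mathcal P(y/m,x/m).$$
One may think of this as the displacement of the front at $y$ caused by adding $\xi$. Set $r=m^{1/4}$. Let $z$ be a site with $r-1<\rho(z)\le r$, and let $y$ be its nearest point on $m\,\partial D$. We claim that, for $\lambda,\lambda'\in\mathcal S_K(M)$ with $M\le Cm^{1/8}$,
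$$h_{\lambda'-\lambda}(y)=0\quad\Longrightarrow\quad|\bar v_{\lambda'}(z)-\bar v_\lambda(z)|\le m^{-1/4}.\tag{6.10}$$

Put $\xi=\lambda'-\lambda$. By (6.1) and (6.6), it suffices to show that $|G_B\xi(z)|\le CMr^2m^{-1}\log m$ for every $\ell$-close $B$. With $\tau=\tau_B$,
$$G_B\xi(z)=\mathbb E_z\big[G\xi(z)-G\xi(X_\tau)\big].$$
By (2.4), $\mathbb E_z|X_\tau-z|\le Cr\log m$ and $\mathbb E_z\tau\le Crm$.

Let $\Psi=2d\,\mathcal N*\xi$. On a collar $\{|\rho|\le cm\}$, the definition of $\mathcal S_K(M)$ bounds the $j$th derivatives of $\Psi$ by $C_jMm^{1-j}$. Let $\Theta$ be harmonic in $mD$ with boundary values $\Psi$. By Schauder estimates, $\Theta$ extends over the collar and obeys the same bounds for $j\le4$. On the collar, write
$$G\xi=F+\Theta+\mathcal R,\qquad F=\Psi-\Theta,\qquad\mathcal R=G\xi-\Psi.$$
We estimate the three contributions.

- The function $F$ vanishes on $m\,\partial D$ and has inward normal derivative $2d\,h_\xi$. So $\nabla F(y)=0$, and $|F(x)|\le CM|\rho(x)|\,|x-y|/m$ on the collar. Its contribution is at most $CMr^2m^{-1}\log m$.
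- Taylor expansion gives $|\Delta\Theta|\le CM\ell m^{-2}$ on $\Omega_{-\ell}$. So $\Theta$ contributes at most $CM\ell r/m$.
- On the collar, $|\mathcal R|\le C$ by (2.1), and $|\Delta\mathcal R|\le CMm^{-3}$. The interior gradient estimate gives $|\mathcal R(z)-\mathcal R(X_\tau)|\le C|z-X_\tau|/m$. So $\mathcal R$ contributes at most $Crm^{-1}\log m$.

This proves (6.10).

**Step 4: small changes of the source do not change the gap.** We show that for some $\epsilon>0$, depending only on $D$,
$$\max_{mK}|\bar v_\lambda-\bar v_\eta|=O(m^{-\epsilon})\quad\text{uniformly for }\lambda\in\mathcal S_K(Cm^\epsilon).\tag{6.11}$$
The idea is that, near a typical boundary point, $\lambda$ looks like a lattice translate of $\eta$.

Let $\mathbf n$ be the outward normal. For $e\in\mathbb Z^d$ with $|e|\le m^{1/8}$, let $\eta^e=\eta(\cdot-e)$. Then $\eta^e\in\mathcal S_K(Cm^{1/8})$, and
$$h_{\eta^e-\eta}(y)=\int e\cdot\nabla_x\mathcal P(y/m,x)\,d\sigma(x)+O(|e|^2/m)=e\cdot\mathbf n(y)+O(|e|^2/m).\tag{6.12}$$
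For the second equality, note that $-e\cdot\nabla\omega$ vanishes on $\partial D$, so it is the Green potential in $D$ of $-e\cdot\nabla\sigma$. The integral is its inward normal derivative. This equals $e\cdot\mathbf n$, because the Hessian of $\omega$ on $\partial D$ is $\mathbf n\otimes\mathbf n$.

Next, there is $\alpha\in(0,1]$ such that, for all unit vectors $\theta$ and all $t>0$,
$$\operatorname{Area}\{p\in\partial D:|\theta\cdot\mathbf n(p)|\le t\}\le Ct^\alpha.\tag{6.13}$$
Indeed, $\theta\cdot\mathbf n$ is analytic. It is not identically zero on any component of $\partial D$, as one sees by maximizing $\theta\cdot p$ there. So near each pair $(\theta,p)$, in suitable local coordinates, some derivative $\partial_1^k(\theta\cdot\mathbf n)$ is bounded away from zero. If $|f^{(k)}|\ge c$ on an interval and $k\ge1$, then $\{|f|\le t\}$ has length $O(t^{1/k})$. Fubini's theorem and compactness give (6.13).

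Set $\epsilon=\alpha/(64(d+1))$ and $q=\lceil m^{4\epsilon}\rceil$. Call a site $z$ as in Step 3 *good* if
$$|e\cdot\mathbf n(y)|\ge m^{-1/16}\quad\text{for all }e\in\mathbb Z^d\text{ with }0<|e|_\infty\le q.$$
The unit cube around a bad site lies in $\{|\rho-r|\le C\}$. It projects into the set where $|e\cdot\mathbf n|\le2m^{-1/16}$ for one such $e$. By (6.13), the number of bad sites is at most
$$Cm^{d-1}q^dm^{-\alpha/16}\le Cm^{d-1-4\epsilon}.$$

Fix a good $z$. By the pigeonhole principle there is $e_0$ with $0<|e_0|_\infty\le q$ and
$$m^{-1/16}\le|e_0\cdot\mathbf n(y)|\le dq^{1-d}\le m^{-4\epsilon}.$$
Since $|h_{\lambda-\eta}(y)|\le Cm^\epsilon$, some integer multiple $e$ of $e_0$ satisfies
$$|e\cdot\mathbf n(y)-h_{\lambda-\eta}(y)|\le m^{-4\epsilon},\qquad|e|\le Cm^{5\epsilon+1/16}\le m^{1/8}.$$
By (6.12), $h_{\lambda-\eta^e}(y)=O(m^{-4\epsilon})$. Each component of $D$ carries positive $\sigma$-mass, so $h_\lambda(y)\ge cm$. Hence there is $t=O(m^{-1-4\epsilon})$ such that $\lambda'=(1+t)\lambda$ satisfies $h_{\lambda'-\eta^e}(y)=0$. Now
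$$|\bar v_\lambda(z)-\bar v_{\lambda'}(z)|\le Cm^{-3\epsilon}\log^6m,\qquad|\bar v_{\lambda'}(z)-\bar v_{\eta^e}(z)|\le m^{-1/4},$$
by (6.8) and (6.10) respectively.

Translation invariance gives $\bar v_{\eta^e}(z)=\bar v_\eta(z-e)$. On $B(z,r/2)$, the function $\bar v_\eta$ is harmonic up to a negligible error, and is at most $C\log^{12}m$ by (6.7). Therefore
$$|\bar v_\eta(z-e)-\bar v_\eta(z)|\le C\frac{|e|}r\log^{12}m\le Cm^{-1/8}\log^{12}m.$$
Altogether, $|\bar v_\lambda-\bar v_\eta|\le Cm^{-\epsilon}$ at good sites. At bad sites it is at most $m^{3\epsilon}$, by (6.7).

Finally, $\bar v_\lambda-\bar v_\eta$ is harmonic on $\Omega_r$ up to a negligible error. By (2.4), a walk from $mK$ exits $\Omega_r$ at any given site with probability at most $Cm^{1-d}$. It therefore exits at a bad site with probability $O(m^{-4\epsilon})$. This proves (6.11).

**Step 5: the value of the gap.** Let $x\in mK$ and $t_*=m^{d-1+\epsilon}$. Integrate (6.5) from $\eta$ to $\eta+t_*\delta_x$ and use (6.11):
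$$0\le\mathcal E(\eta+t_*\delta_x)\le\mathcal E(\eta)+t_*\Big(\frac{g_d}2-\bar v_\eta(x)+Cm^{-\epsilon}\Big).$$
By (6.9), the function $f=g_d/2+m^{-\epsilon/2}-\bar v_\eta$ is nonnegative on $mK$ for large $m$.

Next integrate (6.5) from $\eta$ to $(1-m^{\epsilon-1})\eta$. In the same way,
$$0\le\mathcal E(\eta)-m^{\epsilon-1}\Big\langle\eta,\frac{g_d}2-\bar v_\eta\Big\rangle+Cm^{d-1}.$$
Thus $\langle\eta,f\rangle\le Cm^{d-\epsilon/2}$. Each component of $mK$ contains at least $cm^d$ particles, and $f$ is harmonic there up to a negligible error. Harnack's inequality gives
$$\bar v_\eta=\frac{g_d}2+O(m^{-\epsilon/2})\quad\text{on }mK_1.\tag{6.14}$$

**Step 6: removing the Poisson randomization.** For $t\in[0,1]$, keep each particle $z_i$ of $\eta$ with probability $1-t$, and add an independent Poisson configuration of intensity $t\eta$. Let $A_t$ and $U_t$ be the cluster and odometer. Let $A_t^i$ be the cluster with particle $i$ omitted. Then
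$$\frac d{dt}\mathbb EU_t(x)=\sum_i\mathbb E\big[G_{A_t}(z_i,x)-G_{A_t^i}(z_i,x)\big].$$
By the abelian property, we may couple so that $A_t$ is $A_t^i$ with at most one more site $Y$. By Step 2, both sets are $\ell$-close w.o.p., with $\ell=C\log^6m$. When they differ and $x\in mK$, (2.4) gives
$$G_{A_t}(z_i,x)-G_{A_t^i}(z_i,x)=\frac{G_{A_t}(z_i,Y)\,G_{A_t}(Y,x)}{G_{A_t}(Y,Y)}\le C\ell^2m^{2-2d}.$$
Hence $|\bar v_\eta-v|\le C\ell^2m^{2-d}$ on $mK$. With (6.14), this proves the first assertion, with $\gamma=\epsilon/2$.

By (6.6) and (6.7), $\langle v,1-\nu_\eta\rangle=o(m^d)$. By (2.3) and the first assertion, $\langle v,\nu_\eta\rangle\le\langle v,\eta\rangle=(g_d/2+o(1))|D|m^d$. So
$$\sum v\le(g_d/2+o(1))\,|D|\,m^d.$$
Since $v\ge0$ and $v\to g_d/2$ on every compact subset of $D$, the second assertion follows. ∎

## 7 Proof of Theorem 3.2

Let $E_m^t$ be the error function after $\lfloor m^dt\rfloor$ added particles, and let $s_m=\lfloor m^ds\rfloor/m^d$. Summation by parts gives
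$$(L_m^s,u)=s_m(E_m^s,u)-\int_0^{s_m}(E_m^t,u)\,dt.\tag{7.1}$$
The first term vanishes w.o.p., because both the cluster and the sandpile fill the support of $u_m$.

**Step 1: fluctuations around the mean.** We use Step 1 of Section 5, placing the particles of $A(0)$ first. Their increments vanish, so we index only the added particles. The centered integral in (7.1) is the sum of the martingale differences
$$Z_k=m^{-d/2}\int_0^{s_m}I_{k,\lfloor m^dt\rfloor}\,dt,\qquad|Z_k|\le Cm^{-d/2}.$$
Their sum of squares is
$$\sum_kZ_k^2=\int_0^{s_m}\!\!\int_0^{s_m}m^{-d}\sum_kI_{k,\lfloor m^dt\rfloor}I_{k,\lfloor m^dt'\rfloor}\,dt\,dt'.$$
The integrand is bounded. By Proposition 2.5, (5.1) applies to it for almost every $(t,t')$. So $\sum Z_k^2\to V^s(u)$ in $L^1$, and in every dimension
$$(L_m^s,u)-\mathbb E(L_m^s,u)\Rightarrow\mathsf N(0,V^s(u)).$$

**Step 2: the mean for $d=2,3$.** By (5.3), $\mathbb E(E_m^t,u)$ is bounded uniformly in $m$ and $t$. It tends to zero at every stable time. Dominated convergence gives (a).

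**Step 3: the mean for $d\ge4$.** Suppose almost every time is regular, which is automatic for $d=4$. By Theorem 3.1(b), for almost every $t$,
$$m^{2-d/2}\,\mathbb E(E_m^t,u)\to\frac{g_d}{4d}\int_{D_t}\nabla^2u.$$
It remains to prove uniform integrability in $t$. Let $v_n$ be the gap after $n$ added particles. By (5.2), it suffices to treat $m^{-d}\sum_xv_n(x)$ with $n=\lfloor m^dt\rfloor$.

Put $\mathcal E_n=\mathbb EJ(1_{A(n)})-J(\nu_n)$, so that $\mathcal E_0=0$. When particle $n$ is added, $\mathbb EJ(1_A)$ increases by the amount (6.3). By (6.4) and the monotonicity of $\nu$, the quantity $J(\nu)$ increases by at least $G\nu_{n-1}(z_n)+|z_n|^2$. Thus $\mathcal E_n-\mathcal E_{n-1}\le g_d/2-v_{n-1}(z_n)$. Summing, and using the expansion (6.2),
$$\langle v_n,1-\nu_n\rangle+\sum_{k\le n}v_{k-1}(z_k)\le\frac{g_d}2\,n.\tag{7.2}$$

For $t<s_m$, let $f_m(t)=v_n(z_{n+1})\ge0$. By (7.2), $\int f_m\le sg_d/2$. By Theorem 3.3, $f_m\to g_d/2$ almost everywhere. Fatou's and Scheffé's lemmas give convergence in $L^1$, so the $f_m$ are uniformly integrable. We finish by showing that
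$$m^{-d}\sum_xv_n(x)\le C(1+f_m(t)).\tag{7.3}$$

By (7.2) and (2.3),
$$\sum_xv_n(x)\le Cm^d+\sum_{A(0)}v_n+\sum_{k\le n}v_n(z_k).$$
The function $v_n$ is nonnegative, and harmonic on $A(0)$. So Harnack's inequality gives $v_n\le Cf_m(t)$ on $mK$ for each compact $K\subset D_0$. Only the sites of $A(0)$ near its boundary remain.

Let $\chi$ equal $\operatorname{dist}(\cdot,(mD_0)^c)^2$ near $m\,\partial D_0$ and outside $mD_0$, and cut it off smoothly at a small depth of order $m$. For $a\ge0$ we have $(a+h)_+^2+(a-h)_+^2-2a^2\ge h^2$. So, for a suitable compact $K\subset D_0$,
$$\Delta\chi\ge c\ \text{ on }A(0)\setminus mK,\qquad\Delta\chi\ge-C\ \text{ on }mK,\qquad\Delta\chi\ge0\ \text{ off }A(0).$$
Since $\langle v_n,\Delta\chi\rangle=\langle\Delta v_n,\chi\rangle=0$, we get $\sum_{A(0)}v_n\le C\sum_{mK}v_n$. This proves (7.3), and with it (b) and (c). ∎

## 8 Directions for further research

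For planar flows no exceptional times remain. In dimension three we have not excluded a countable set of times. It would suffice to show that the singular set of $\partial D_s$ is always polar. In dimension four, Theorem 3.1 does not cover the null set of singular times.

For $d\ge5$ we have identified only the leading term of the mean. An explicit centering at the Gaussian scale would require an expansion of the odometer gap to accuracy $o(m^{2-d/2})$. We expect the flat points and rational normals of $\partial D$ to enter such an expansion.

Finally, a disconnected source can produce fronts that meet along a whole hypersurface. Such a source is not stable. We expect a non-Gaussian limit there, described by a thin obstacle problem, but we have not proved this.

## A Appendix: the divisible sandpile and the limiting flow

*Proof of Lemma 2.6.* We use the following nondegeneracy property. If $x\in S_\lambda$ and $\lambda=0$ on $B(x,R)$, then
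$$\max_{B(x,R+1)}w_\lambda\ge R^2.\tag{A.1}$$
Indeed, $w_\lambda-|\cdot-x|^2$ is harmonic on $S_\lambda\cap B(x,R)$, positive at $x$, and negative off $S_\lambda$.

(a) Work in a ball of radius $Cm$ containing $S_\lambda$, $mD$ and their neighbors. Let $\tilde\nu(x)$ be the volume of the part of $mD$ in the unit cube around $x$, and put $\widetilde W=G(\lambda-\tilde\nu)$. By (2.1), $G\tilde\nu=2d\,m^2(\mathcal N*1_D)_m+O(m)$. Together with the definition of $\mathcal S_K(M)$, this gives $|\widetilde W-W|\le CMm$ off $mK'$.

The continuous functions $\min(\mathcal N,j)*\sigma-\mathcal N*1_D$ increase to $\omega$ as $j\to\infty$. By compactness, one of them is at least $c>0$ on $K'$. Using this truncated kernel as a lower bound in (2.1) gives $\widetilde W\ge cm^2$ on $mK'$.

Now $w_\lambda-\widetilde W$ has Laplacian $\nu_\lambda-\tilde\nu$. It is subharmonic on $S_\lambda$ and at most $CMm$ off $S_\lambda$. It is superharmonic on $\{\tilde\nu=1\}$. Off that set $W\le Cm$, so there it is at least $-CMm$. The maximum principle gives $|w_\lambda-\widetilde W|\le CMm$. This proves the first two claims, and (A.1) gives the third.

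(b) By (a), we need only consider sites with $\rho\le cm$. There $W=d\rho_+^2+O(\rho_+^3/m)$, and $W$ is smooth up to the boundary from inside. So $\Delta W=1+O(m^{-2})$ where $\rho>1$. Second differences of $t_+^2$ with step $h$ are at most $2h^2$, so $\Delta W\le1+C/m$ at the remaining sites.

Let $a=1+\max_{S_\lambda}(-\rho)_+$, which is $o(m)$ by (a). We have $\Delta(w_\lambda-W)\ge-C/m$ on $S_\lambda\cap\{\rho\le cm\}$, and $w_\lambda-W\le0$ off $S_\lambda$. At depth $cm$, part (a) bounds the difference by $CMm$. Stop the walk when it leaves $S_\lambda$ or reaches that depth. Then (2.4) gives
$$w_\lambda-W\le CM(\rho_++a).$$
In particular $w_\lambda\le CMa$ outside $mD$. Applying (A.1) at the outermost point of $S_\lambda$ gives $(a-3)_+^2\le CMa$, so $a\le CM$.

For the lower bound, apply the same argument to $W-w_\lambda$ on $\Omega_1$. Its Laplacian is at least $-C/m$ there, up to depth $cm$, and it is at most $C$ off $\Omega_1$. Hence $W-w_\lambda\le CM(\rho_++1)$. ∎

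*Proof of Proposition 2.5.* Partial balayage [GS94] provides compactly supported functions $\omega_s\ge0$, increasing in $s$, with $\nabla^2\omega_s=\nu-\sigma_s$. Here $0\le\nu\le1$, $\nu=1$ on $D_s=\{\omega_s>0\}$, and $\nu=0$ off $D_s\cup\overline{D_0}$.

For $s>0$, $\omega_s$ is superharmonic and nonzero in $D_0$, so it is positive there. It is $C^1$ near $\partial D_0$, so its gradient would vanish at a zero on $\partial D_0$. Hopf's lemma excludes this. Thus $\overline{D_0}\subset D_s$, and $\sigma_s$ is a source. On any other component of $D_s$, the function $\omega_s$ would be positive and subharmonic with zero boundary values. So $D_s$ is connected.

For $t<t'$, the difference $\omega_{t'}-\omega_t$ dominates the Green potential of $\mu_{t'}-\mu_t$ in $D_t$. Hence, on each compact $K\subset D_t$,
$$\omega_{t'}-\omega_t\ge c_{K,t}\,(t'-t).\tag{A.2}$$

*Part 1.* Choose an open set $O$ with $\overline{D_0}\subset O\Subset D_t$. By (A.2), $\omega_{t'}\ge\omega_t(\cdot+e)$ on $\partial O$ for all small $e\in\mathbb R^d$. The comparison principle for the obstacle problem extends this to the exterior of $O$. Therefore $\overline{D_t}\subset D_{t'}$.

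Fix $x_0\in D_0$. The expected Brownian exit time from $D_t$, started at $x_0$, is increasing in $t$. So it is continuous outside a countable set. At a continuity point, the exit times from $D_t$ and $\overline{D_t}$ agree almost surely. The probability that they differ is a nonnegative harmonic function of the starting point, so it vanishes throughout $D_t$.

*Part 2.* Near $\partial D_s$, the function $\bar z-4\partial_z\omega_s$ is holomorphic in $D_s$, continuous up to the boundary, and equal to $\bar z$ there. Sakai's regularity theorem [Sak91] says that, near each non-isolated boundary point of a domain with such a function, one of the following holds:

- (i) the boundary is a regular analytic arc, with the domain on one side;
- (ii) the complement of the domain is a subset of a regular analytic arc, accumulating at the point;
- (iii) the point is a cusp or a tangency of two analytic arcs, and all other nearby boundary points are of type (i).

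In case (ii), $\nabla^2\omega_s=1$ in a full neighborhood. So $\omega_s$ is analytic there and vanishes on the whole arc. The points of type (ii) are therefore open and closed in $\partial D_s$, and they form a compact one-dimensional manifold without boundary. If there were any, $\partial D_s$ would contain a Jordan curve with $D_s$ on both sides. This contradicts connectedness.

By compactness, all but finitely many boundary points are then of type (i). Brownian motion avoids a finite set, and it crosses a smooth arc immediately. So $\sigma_s$ is stable.

*Part 3.* We use the theorem of Figalli, Ros-Oton and Serra [FRS20, Theorem 1.1]. Consider a continuous increasing family of solutions of the obstacle problem in a ball. Suppose that it satisfies (A.2) on compact subsets of the part of the boundary sphere where $\omega_t>0$. Then, for $d\le4$, the free boundary has no singular points for almost every $t$.

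Our family is continuous in $t$ away from $\overline{D_0}$, because $\omega_{t'}-\omega_t=\mathcal N*(\mu_{t'}-\mu_t-1_{D_{t'}\setminus D_t})$ and $|D_{t'}\setminus D_t|=t'-t$. Cover $\mathbb R^d\setminus\overline{D_0}$ by countably many balls whose closures avoid $\overline{D_0}$, and apply the theorem in each. ∎
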